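\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\dv}{div}

\title[Effective log Calabi--Yau structure]{Effective log Calabi--Yau structure for endomorphisms of toric manifolds in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

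\begin{document}

\begin{abstract}
Let $f$ be a $q$-polarized endomorphism of a smooth projective toric variety $X$ of dimension $n$, over an algebraically closed field in which $q$ is invertible. We prove that $(X,R_{f^s}/(q^s-1))$ is log Calabi--Yau for some $s\leq q^{c(n)}$, with $c(n)$ explicit. For these varieties, this establishes Gongyo's conjecture in positive characteristic and makes it effective in every characteristic. The proof rests on a dichotomy for $\PP^n$: either a bounded iterate of $f$ preserves a linear projection, or the multiplicities of $R_{f^s}$ are $o(q^s)$, with an effective estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $\Bbbk$ is algebraically closed of characteristic $p\geq0$.

\medskip

An endomorphism $f$ of a smooth projective variety $X$ is \emph{$q$-polarized} if $f^*D\sim qD$ for an ample divisor $D$ and an integer $q>1$. If $q$ is invertible in $\Bbbk$, then $f$ is separable and has an effective ramification divisor $R_f\sim K_X-f^*K_X$. A pair $(X,\Delta)$ is \emph{log Calabi--Yau} if it is log canonical (lc) and $K_X+\Delta\sim_{\mathbb Q}0$. The following conjecture predicts that the ramification of an iterate supplies such a boundary (see \cite[Conjecture~1.3]{Meng23} and cf.\ \cite{BG17}).

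\begin{conjecture}[Gongyo]\label{conj}
If $f$ is a $q$-polarized endomorphism of a smooth complex projective variety $X$, then $(X,\frac{R_{f^s}}{q^s-1})$ is lc for some $s\geq1$.
\end{conjecture}

Meng \cite{Meng23} and Luo--Meng \cite{LM26a} proved this for surfaces, the last case being $\PP^2$. Yoshikawa \cite{Yos26} then proved it in every dimension, even for $\mathbb Q$-Gorenstein varieties. The proofs in \cite{LM26a,Yos26} extract a divisorial eigenvaluation and apply inversion of adjunction. They require characteristic zero and provide no bound for $s$. Luo and Meng asked for an effective bound already on $\PP^2$ \cite[Question~6.3]{LM26a}.

Our main result removes both limitations for projective spaces, and more generally for toric manifolds. Over $\mathbb C$, these are expected to be the only rationally connected manifolds with a polarized endomorphism (cf.\ \cite{Fak03}).

\begin{theorem}\label{thm: main}
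Let $X$ be a smooth projective toric variety of dimension $n$, and let $f$ be a $q$-polarized endomorphism of $X$ with $q$ invertible in $\Bbbk$. There is a positive integer
$$ s\leq q^{c(n)},\qquad c(n):=2^{7(n+1)^2}, $$
such that $(X,\frac{R_{f^s}}{q^s-1})$ is log Calabi--Yau. The same holds for every positive multiple of $s$.
\end{theorem}

The map $f$ is not assumed to respect the torus action. The bound is polynomial in $q$ and is independent of the fan and of the characteristic. We have not optimized $c(n)$. The hypothesis on $q$ cannot be weakened to separability of $f$ (Example~\ref{ex: wild}).

Theorem~\ref{thm: main} answers the first half of \cite[Question~6.3]{LM26a} in all dimensions. We do not settle the second half, which asks for a bound independent of $q$. Example~\ref{ex: weighted} shows that no such bound exists for singular toric surfaces.

The theorem follows from a description of the endomorphisms of $\PP^n$ whose ramification grows at the maximal rate. We say that $f$ \emph{preserves a linear projection} if there are coordinates $x'=(x_0,\dots,x_d)$ and $x''=(x_{d+1},\dots,x_n)$, with $0\leq d<n$, in which
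$$ f=[F'(x',x''):F''(x'')]. $$
For $d=n-1$ this means that $f$ has a totally invariant hyperplane.

\begin{theorem}\label{thm: dichotomy}
Let $f$ be a $q$-polarized endomorphism of $\PP^n$ with $q$ invertible in $\Bbbk$. Exactly one of the following holds.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.5em]
\item For some $1\leq\rho\leq2^{n+1}$, the iterate $f^\rho$ preserves a linear projection.
\item One has $\ord_x(R_{f^s})<q^s/2$ for all $x\in\PP^n$ and all $s\geq q^{2^{5(n+1)^2}}$.
\end{enumerate}
In the second case, $\max_x\ord_x(R_{f^s})=o(q^s)$.
\end{theorem}

Over $\mathbb C$, it follows that the Jacobian exceptional set of \cite[\S~5]{LM26a} is nonempty if and only if an iterate preserves a linear projection. For $n=2$, compare the study of exceptional sets by Favre and Jonsson \cite{FJ03}.

Several ingredients have earlier sources. Volumes are used to control eigenvaluations in \cite[Lemma~4.1]{LM26a} and \cite{Yos26}, and Lemma~\ref{lem: close} is a quantitative global counterpart. The linearity of totally invariant subvarieties over $\mathbb C$ is due to Luo and Meng \cite{LM26b}, who use residues and the Cayley--Bacharach theorem. Matsuzawa and Yoshikawa \cite{MY26} gave a second proof, and Chang and Luo \cite{CL26} bounded the number of such subvarieties. Section~\ref{sec: linear} contains the variants of these results that we need. Traces of differential forms were applied to endomorphisms of degree prime to $p$ by Kawakami and Totaro \cite{KT}.

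\medskip

\noindent\textbf{Sketch of the proof of Theorem~\ref{thm: main}.}
Let $T=q^{-1}f_*$ act on valuations of $\PP^n$. If $R_{f^s}$ is very singular, then for some subvariety $W$ the orbit $v_j=T^j\ord_W$ stays away from the trivial valuation for a long time. The maximal and the average vanishing orders of $v_j$ are nonincreasing, so both are almost constant on a long interval of indices.

On that interval, consider the forms of almost maximal vanishing order. If their base locus has larger dimension than $W$, we restart with one of its components. Otherwise they contain a regular sequence of bounded degree and of length $\operatorname{codim}W$. Traces of differential forms then show that $W$ is a periodic linear subspace whose linear equations have almost maximal vanishing order. Comparing residue fields along the orbit shows that an iterate preserves the projection from $W$. This gives Theorem~\ref{thm: dichotomy}.

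A map preserving a projection degenerates to a product of maps in fewer variables, so induction treats $\PP^n$. A similar degeneration in Cox coordinates treats toric manifolds. The argument never constructs an eigenvaluation as a limit, and it uses neither the minimal model program nor inversion of adjunction.

\section{Preliminaries}

Put $N:=n+1$, $R:=\Bbbk[x_0,\dots,x_n]$ and $K:=\operatorname{Frac}R$. Until Subsection~\ref{subsec: toric}, $f$ is an endomorphism of $\PP^n$ induced by a finite homogeneous map $F:\Aff^N\to\Aff^N$ of degree $q>1$, with $q$ invertible in $\Bbbk$. The Jacobian determinant $J_s$ of $F^s$ has degree $N(q^s-1)$ and defines $R_{f^s}$. For a subvariety $W\subset\PP^n$, we write $I_W$ for its ideal, $\widehat W$ for its affine cone, and $\mathcal O_W:=R_{I_W}$.

\subsection{Valuations}

Let $\mathcal V$ be the set of positive real multiples of divisorial valuations on $\PP^n$. We extend $v\in\mathcal V$ to $K$ by the Gauss rule, giving value $0$ to a coordinate that does not vanish on the center of $v$. The extension is divisorial over $\Aff^N$ and has the same log discrepancy $A(v)$. Define
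$$ (Tv)(g):=q^{-1}v(F^*g). $$
Then $T$ preserves $\mathcal V$. For $u\in\mathcal V$, the valuations $v'$ of $K$ with $T^kv'=u$ are called the \emph{$k$-th preimages} of $u$. They are finite in number, hence invariant under scaling of the coordinates, and so belong to $\mathcal V$. If $u$ has center $W$, their centers are the components of $f^{-k}(W)$.

For a filtration $\chi$ of a finite-dimensional vector space $U$, let $|\chi|_U$ be the sum of its jumping numbers. Equivalently, it is the largest sum of the values of $\chi$ on a basis. Set
$$ \lambda(v):=\sup_{e>0}\ \sup_{0\neq g\in R_e}\frac{v(g)}{e},\qquad S(v):=\lim_{e\to\infty}\frac{|v|_{R_e}}{e\dim R_e}. $$
The limit exists by \cite{BC11}. Clearly $0\leq S(v)\leq\lambda(v)$ and $\lambda(Tv)\leq\lambda(v)$.

\subsection{Differential forms and traces}

Write $v\in\mathcal V$ as $\gamma\ord_E$, with $E$ a prime divisor over $\Aff^N$. For $\omega\in\Omega^j_K$, let $v(\omega)$ be $\gamma$ times the order of $\omega$ along $E$ as a rational section of $\Omega^j(\log E)$. Then
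$$ v(dg)\geq v(g),\quad v(\omega\wedge\omega')\geq v(\omega)+v(\omega'),\quad v(dx_0\wedge\dots\wedge dx_n)=A(v). $$
A top form has positive value exactly when it is regular along $E$. Since logarithmic forms pull back to logarithmic forms,
\begin{equation}\label{eq: pullback}
v((F^s)^*\omega)\geq q^s(T^sv)(\omega),\qquad q^sA(T^sv)\leq A(v)+v(J_s).
\end{equation}
In particular, for every subvariety $W\subsetneq\PP^n$ and every $j\geq0$,
\begin{equation}\label{eq: orbit bounds}
\lambda(T^j\ord_W)\leq1,\qquad A(T^j\ord_W)\leq N.
\end{equation}

Whenever an integer $k\geq1$ is fixed, we put $H:=F^k$ and $r:=q^k$. The extension $K/H^*K$ has degree $r^N$, so it is separable. We view its trace as a map $\Tr:K\to K$ and extend it to differential forms by $\Tr(g\,H^*\omega)=\Tr(g)\,\omega$. Give each $dx_i$ degree one. Then $\Tr$ divides the degree of a homogeneous differential form by $r$.

\begin{lemma}\label{lem: trace}
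The trace of a differential form with polynomial coefficients has polynomial coefficients. In particular, the trace of a homogeneous polynomial $j$-form of degree less than $jr$ is zero. For $u\in\mathcal V$ and $\omega\in\Omega_K^j$,
$$ r\,u(\Tr\omega)\geq\min\{v'(\omega):T^kv'=u\}. $$
\end{lemma}

\begin{proof}
By the theory of the different, a top form regular along all divisors above a given divisor has a trace regular along that divisor. Together with
$$\Tr(\omega)\wedge\omega'=\Tr(\omega\wedge H^*\omega'),$$
this proves the first assertion. The second follows because a nonzero polynomial $j$-form has degree at least $j$.

Suppose the inequality fails. After multiplying $\omega$ by an element of $H^*K$, we have $u(\Tr\omega)=0$ and $v'(\omega)>0$ for all $v'$. Choose $\omega'$ of complementary degree with $u(\omega')=u(\Tr(\omega)\wedge\omega')=0$. The top form $\omega\wedge H^*\omega'$ is regular at every $v'$, so its trace has positive value at $u$. This is a contradiction.
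\end{proof}

\begin{lemma}\label{lem: cartier}
Suppose $p>0$. Let $v\in\mathcal V$ have center $W$, and let $z=(z_0,\dots,z_n)$ be \'etale coordinates in $\mathcal O_W$. If $g=\sum_{0\leq a_i<p^e}z^ag_a^{p^e}$, then $v(g_a)\geq p^{-e}v(g)-A(v)$.
\end{lemma}

\begin{proof}
The iterated Cartier operator $C^e$ on top forms is $p^{-e}$-linear and preserves regularity. As in the preceding proof, $p^ev(C^e\omega)\geq v(\omega)$. Apply this to $g_a\,dz=C^e(g\prod_iz_i^{p^e-1-a_i}\,dz)$, where $dz:=dz_0\wedge\dots\wedge dz_n$.
\end{proof}

We use the abbreviation $dz$ in the same way for any tuple $z$.

\subsection{Log canonical singularities}

In every characteristic, lc means that all divisorial valuations have nonnegative log discrepancy. For an effective divisor $D$ on a smooth variety and a divisorial valuation $v$, one has
\begin{equation}\label{eq: izumi}
v(D)\leq A(v)\max_x\ord_x(D).
\end{equation}
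This is clear if $v$ is not exceptional. Otherwise, reach $v$ by successively blowing up its centers, with exceptional divisors $E_i$. The multiplicities of the strict transforms of $D$ do not increase, and $\sum_iv(E_i)\leq A(v)$.

\begin{lemma}\label{lem: lc}
Let $\gamma>0$, and call a nonzero polynomial $h$ \emph{$\gamma$-lc} if the pair formed by affine space and $\gamma\dv h$ is lc.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item A product of $\gamma$-lc polynomials in disjoint sets of variables is $\gamma$-lc.
\item Let $h$ be homogeneous for some positive grading. If its part $h^0$ of lowest weight, for some positive real weights, is $\gamma$-lc, then so is $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{Mus02}, and by \cite{Zhu17} when $p>0$, $h$ is $\gamma$-lc if and only if, for all $m\geq1$, the $(m-1)$-st jet scheme of $\{h=0\}$ has codimension at least $\gamma m$ in the space of all $(m-1)$-jets. Part (i) follows by separating the orders of the factors along a jet. For (ii), the initial ideal of the ideal of each jet scheme of $h$ contains the corresponding ideal for $h^0$.
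\end{proof}

We call $s$ \emph{good for $F$} if $(\Aff^N,\frac{\dv J_s}{q^s-1})$ is lc. We also allow $N=1$, in which case every $s$ is good.

\begin{lemma}\label{lem: good}
An integer $s$ is good if and only if $(\PP^n,\frac{R_{f^s}}{q^s-1})$ is lc. Positive multiples of a good integer are good.
\end{lemma}

\begin{proof}
On the blow-up of the origin, the crepant pullback of the affine pair is locally the product of the projective pair with $(\Aff^1,\{0\})$. So the first assertion follows from Lemma~\ref{lem: lc}(i). If $s$ is good, \eqref{eq: pullback} gives $A(T^sv)\leq A(v)$ for all $v\in\mathcal V$. By the chain rule,
$$ v(J_{ms})=\sum_{i<m}q^{is}(T^{is}v)(J_s)\leq(q^{ms}-1)A(v). \qedhere$$
\end{proof}

\section{Estimates for valuations}

\subsection{Base loci}

For $v\in\mathcal V$ and $t>0$, let $\Bs_t(v)\subseteq\PP^n$ be the common zero locus of the nonconstant forms $g$ with $v(g)\geq t\deg g$. It contains the center of $v$. Part (i) below is in the spirit of the differentiation argument of \cite{EKL95}.

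\begin{lemma}\label{lem: base}
Let $v\in\mathcal V$ and $0<t<\lambda(v)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item For a subvariety $Z\subseteq\Bs_t(v)$ and a nonzero form $h$,
$$ A(v)\ord_Z(h)\geq v(h)-t\deg h. $$
\item If $\Bs_t(v)$ has codimension $c$, then for every $m\geq1$ there is a regular sequence $G_1,\dots,G_c\in R_m$ with $v(G_i)\geq tm-A(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first claim that if $\gamma>0$ is rational and $\gamma\ord_x(h)<1$, then there is a form $g$ with
\begin{equation}\label{eq: root}
g(x)\neq0,\qquad \deg g\leq\gamma\deg h,\qquad v(g)\geq\gamma v(h)-A(v).
\end{equation}
If $p=0$, the multiplier ideal $\mathcal J(\gamma\dv h)$ is trivial at $x$, and its twist by $\mathcal O(\lfloor\gamma\deg h\rfloor)$ is globally generated \cite[Propositions~9.5.13 and~9.4.26]{Laz04}. This gives $g$.

If $p>0$, write $h^{\lfloor\gamma p^e\rfloor}=\sum x^ag_a^{p^e}$ as in Lemma~\ref{lem: cartier}. The left side has order less than $p^e$ at $x$, so some form $g_a$ does not vanish there. By that lemma and the discreteness of $v$, it satisfies \eqref{eq: root} for large $e$.

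If (i) fails, take a general point $x\in Z$ and choose $\gamma$ with $\gamma\ord_x(h)<1$ and $\gamma(v(h)-t\deg h)>A(v)$. Then $v(g)>t\deg g$, contradicting $x\in\Bs_t(v)$.

For (ii), let $x\notin\Bs_t(v)$ and choose a nonconstant $h$ with $h(x)\neq0$ and $v(h)\geq t\deg h$. Apply \eqref{eq: root} with $\gamma=m/\deg h$. It follows that the linear system $\{G\in R_m:v(G)\geq tm-A(v)\}$ has base locus inside $\Bs_t(v)$. Take $c$ general members.
\end{proof}

\subsection{Almost totally ramified valuations}

\begin{lemma}\label{lem: close}
Let $v\in\mathcal V$ and $u=T^kv$. Then $S(u)\leq S(v)$. Suppose moreover that
$$r\geq4,\qquad \lambda(u)\leq1,\qquad S(v)-S(u)<r^{-N(N+2)}.$$
Then every $k$-th preimage $v'$ of $u$ and every form $g$ satisfy
\begin{equation}\label{eq: close}
v'(g)\geq v(g)-\frac{\deg g}{r}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $v'$ and put $\chi:=\min(v,v')$. The ring $R$ is free over $H^*R$, with a finite homogeneous basis $(b_i)$, and $\chi(b_iH^*h)\geq r\,u(h)$. Letting $h$ run through bases adapted to $u$, we get
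\begin{equation}\label{eq: mean}
|v|_{R_e}\geq|\chi|_{R_e}\geq(S(u)+o(1))\,e\dim R_e.
\end{equation}
This proves the first assertion.

A nonzero form $h$ divides the pullback of its norm, and that pullback has degree $r^N\deg h$. Hence $\lambda(v')\leq r^N\lambda(u)\leq r^N$.

Suppose that $g$ violates \eqref{eq: close}. Put $\theta:=1/(4r^{N+1})$, and let $e=a\deg g+b$ tend to infinity with $b/e\to\theta$. On the nonzero elements of $U:=g^aR_b\subseteq R_e$,
$$ v-\chi\geq v-v'\geq\frac{e-b}{r}-r^Nb. $$
Sums of jumping numbers are additive for a subspace and its quotient, and $\chi\leq v$. Therefore $|v|_{R_e}-|\chi|_{R_e}\geq|v|_U-|\chi|_U$. Since $\dim U/\dim R_e\to\theta^n$, \eqref{eq: mean} gives
$$ S(v)-S(u)\geq\theta^n\Bigl(\frac{1-\theta}{r}-r^N\theta\Bigr)\geq\theta^N\geq r^{-N(N+2)}, $$
a contradiction.
\end{proof}

\section{Totally ramified subvarieties}\label{sec: linear}

Fix $k$. Let $W,W'\subsetneq\PP^n$ be subvarieties of dimension $d$ with $f^{-k}(W')=W$ as sets. If $e$ is the multiplicity of $\widehat W$ in the scheme $H^{-1}(\widehat W')$, then $e\,[\Bbbk(\widehat W):\Bbbk(\widehat W')]=r^N$. Thus $e$ is invertible in $\Bbbk$, and $\widehat W\to\widehat W'$ is separable.

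\begin{lemma}\label{lem: restriction}
Every polynomial $(d+1)$-form $\omega$ satisfies
$$\Tr(\omega)|_{\widehat W'}=e\Tr_{\widehat W/\widehat W'}(\omega|_{\widehat W}).$$
\end{lemma}

\begin{proof}
Choose linear forms $y=(y_0,\dots,y_d)$ with $dy|_{\widehat W'}\neq0$. Write $\omega=g\,H^*dy+\omega_1$, with $g\in\mathcal O_W$ and $\omega_1|_{\widehat W}=0$. The formula holds for the first summand, since it holds for functions.

A regular $(d+1)$-form that restricts to zero on $\widehat W$ has positive value at every valuation centered at $W$. Hence $\ord_{W'}(\Tr\omega_1)>0$ by Lemma~\ref{lem: trace}. As $\ord_{W'}(dy)=0$, this forces $\Tr(\omega_1)|_{\widehat W'}=0$.
\end{proof}

\begin{lemma}\label{lem: linear}
If $\deg W,\deg W'\leq\delta$ and $r>n\delta^2$, then $W'$ is linear.
\end{lemma}

\begin{proof}
The forms of degree $\deg W$ in $I_W$ cut out $W$ as a set, and as a scheme at its generic point. Choose $n-d$ general ones. They define a complete intersection $Y\supseteq W$ which is generically reduced along $W$.

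Choose general linear forms $y=(y_0,\dots,y_d)$, so that the $H^*y_i$ have no common zero on $Y$. For general $a\in\Bbbk^{d+1}$, the scheme
$$Z:=\widehat Y\cap\{H^*y=a\}$$
is a finite complete intersection without points at infinity. Its points on $\widehat W$ are reduced. They form $\deg W'$ fibers $Z_1,Z_2,\dots$ of $\widehat W\to\widehat W'$, each with $r^{d+1}\deg W/\deg W'$ points.

Take general linear forms $x'=(x_0,\dots,x_d)$. If $\deg g<(d+1)(r-1)$, then $\Tr(g\,dx')=0$ by Lemma~\ref{lem: trace}. By Lemma~\ref{lem: restriction}, the functional
$$ \ell(g):=\sum_{z\in Z_1}g(z)\,\frac{dx'|_{\widehat W}}{H^*dy|_{\widehat W}}(z), $$
whose coefficients are all nonzero, vanishes on such $g$.

We apply the Cayley--Bacharach theorem in the following form (see \cite{EGH96,Kun08}). Let the equations of $Z$ have degrees $d_i$, and put $\sigma:=\sum(d_i-1)$. The residue pairing on $\mathcal O_Z$ is perfect, and the annihilator of the polynomials of degree less than $t$ consists of the polynomials of degree at most $\sigma-t$.

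Consequently $\ell$ is the pairing with a polynomial $b$ of degree at most $n\delta$. This polynomial is nonzero on $Z_1$ and vanishes at the other points of $Z$. If $\deg W'\geq2$, then $Z_2$ lies in the $d$-dimensional set $\widehat W\cap\{b=0\}$. B\'ezout's theorem gives
$$ r^{d+1}\frac{\deg W}{\deg W'}=|Z_2|\leq n\delta\cdot\deg W\cdot r^d. $$
Thus $r\leq n\delta^2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem: count}
Suppose $r\geq2^N$. There are at most $\binom{N}{d+1}$ linear subspaces $L$ of dimension $d$ such that $f^k(L)$ is linear and $f^{-k}(f^k(L))=L$.
\end{lemma}

\begin{proof}
Suppose that $L_1,\dots,L_M$ are distinct such subspaces, with $M=\binom N{d+1}+1\leq r$. Fix $i$, and choose a form $b$ of degree $M-1$ that vanishes on the $L_j$ with $j\neq i$ but not on $L_i$. Let $x'$ be linear coordinates on $\widehat L_i$.

The fiber over the origin of $\widehat L_i\to H(\widehat L_i)$ is a graded complete intersection with socle degree $(d+1)(r-1)$. As $\deg b<r$, the class of $b$ in its coordinate ring is nonzero. By residue duality, some homogeneous multiple $gb$ of degree $(d+1)(r-1)$ is such that $gb\,dx'|_{\widehat L_i}$ has nonzero trace.

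Now $\Tr(gb\,dx')$ is a $(d+1)$-form with constant coefficients. By Lemma~\ref{lem: restriction}, it is nonzero on $H(\widehat L_i)$ and zero on $H(\widehat L_j)$ for $j\neq i$. We obtain $M$ linearly independent constant $(d+1)$-forms, which is impossible.
\end{proof}

\section{Proof of Theorem~\ref{thm: dichotomy}}

For a linear subspace $L$ of dimension $d$ and codimension $c$, we use coordinates $x'=(x_0,\dots,x_d)$ and $x''=(x_{d+1},\dots,x_n)$ with $L=\{x''=0\}$.

\subsection{Vanishing orders of linear forms}

The next result transfers high vanishing order from a regular sequence to linear forms.

\begin{proposition}\label{prop: linear forms}
Let $v\in\mathcal V$ and $u=T^kv$ have linear centers $L$ and $L'$ of codimension $c$, with $f^{-k}(L')=L$. Assume that $A(v)\leq N$ and that all $k$-th preimages of $u$ satisfy \eqref{eq: close}. Let $G_1,\dots,G_c\in R_m$ be a regular sequence with $v(G_i)\geq\mu m$, where $0<\mu\leq1$. Put $P:=p$ if $0<p\leq(Nr)^{N+1}$, and $P:=1$ otherwise. Then
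$$ u(I_{L'})\geq\mu-\frac{Nm+4N^2P}{r}. $$
\end{proposition}

\begin{proof}
We may assume that the right side is positive, so $r>Nm$ and $\mu>1/r$. Choose a linear form $y\in I_{L'}$ with $u(y)=u(I_{L'})$. Choose general linear forms $y'=(y_0,\dots,y_d)$ and put $H':=H^*y'$. Then $(G_1,\dots,G_c,H')$ is a regular sequence, and $y'$ restricts to coordinates on $\widehat L'$.

\smallskip
\noindent\textbf{Step 1.} We show that
\begin{equation}\label{eq: kappa}
u(dy\wedge dy')\geq\kappa:=\mu-\frac{Nm+1}{r}.
\end{equation}
Put $\mathfrak g:=(G_1,\dots,G_c)$ and $l:=\lfloor r/m\rfloor-c\geq1$. Filtering by powers of $\mathfrak g$ shows that $R/(\mathfrak g^l,H')$ vanishes in degrees greater than
$$ (l-1)m+c(m-1)+(d+1)(r-1). $$
This number is less than $(d+2)(r-1)$, which is the degree of the coefficients of $H^*(dy\wedge dy')$. Hence
$$ H^*(dy\wedge dy')=\omega+\sum_{i=0}^d(H^*y_i)\,\omega_i, $$
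where $\omega$ has coefficients in $\mathfrak g^l$ and the $\omega_i$ are polynomial $(d+2)$-forms of degree $(d+1)r$. By Lemma~\ref{lem: trace}, $\Tr\omega_i=0$, so $r^Ndy\wedge dy'=\Tr\omega$. Every preimage $v'$ satisfies
$$v'(\omega)\geq lm(\mu-1/r)\geq(r-Nm)(\mu-1/r)\geq r\kappa.$$
The inequality in Lemma~\ref{lem: trace} now gives \eqref{eq: kappa}.

It remains to pass from $dy$ to $y$. The map $H'|_{\widehat L}$ is separable, so $J':=\det(\partial H'/\partial x')$ is a unit of $\mathcal O_L$. Thus $z:=(H',x'')$ are \'etale coordinates. For $j>d$, let $\partial_j$ be the derivative with respect to $x_j$ in these coordinates, and put $g:=H^*y$. Up to sign, $\partial_jg\,dz$ is the wedge product of $dg\wedge dH'$ with the $dx_i$ for $i>d$, $i\neq j$. By \eqref{eq: pullback} and \eqref{eq: kappa},
\begin{equation}\label{eq: derivative}
v(\partial_jg)\geq r\kappa-N\qquad(j>d).
\end{equation}

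\smallskip
\noindent\textbf{Step 2.} Suppose that $p=0$ or $p>(Nr)^{N+1}$. Since $v(g)=r\,u(y)$, it suffices to prove that $v(g)\geq\min_jv(\partial_jg)$.

Assume the contrary. Let $\Gamma\subset\Aff^N\times\Aff^c$ be the closure of the graph of $(t_j)=(\partial_jg/g)_{j>d}$. It contains the center $\widehat L\times\{0\}$ of $v$. A general fiber $\Gamma\cap\{H'=a\}$ has pure dimension $c$ and no component inside $\{gJ'=0\}$. It contains a point $(z_0,0)$ with $z_0\in\widehat L$ and $J'(z_0)\neq0$.

Off $\{gJ'=0\}$, this fiber is defined by $H'=a$ and $J'g\,t_j=J'\partial_jg$. These are $N$ polynomial equations of degree at most $Nr$. A general linear section through $(z_0,0)$ therefore contains an irreducible curve through that point, of degree at most $(Nr)^N$, on which $g\neq0$. On a branch at that point with parameter $\tau$,
$$ 0<\ord_\tau g\leq(Nr)^{N+1},\qquad \ord_\tau\partial_jg>\ord_\tau g. $$
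Since $H'$ is constant on the curve, $dg/d\tau=\sum_{j>d}\partial_jg\cdot dx_j/d\tau$. The left side has order $\ord_\tau g-1$ by the assumption on $p$, a contradiction.

\smallskip
\noindent\textbf{Step 3.} Suppose that $P=p$. Write $g=\sum_{0\leq a_i<p}z^ag_a^p$ with $g_a\in\mathcal O_L$. Let $h_0$ be the sum of the terms with $a_j=0$ for all $j>d$, and put $h_1:=g-h_0$. Applying Lemma~\ref{lem: cartier} to $x_j\partial_jg=\sum a_jz^ag_a^p$ and using \eqref{eq: derivative}, we get
$$ v(h_1)\geq r\kappa-(p+1)N. $$

We have $h_0=\prod_{j>d}(1-(x_j\partial_j)^{p-1})g$, and $J'\partial_j$ preserves $R$. Hence $(J')^{2cp}h_1$ is a form of degree at most $2N^2pr$. Every preimage $v'$ is centered at $L$, so $v'(J')=0$. Thus \eqref{eq: close} and Lemma~\ref{lem: trace} give
\begin{equation}\label{eq: h1}
u(\Tr h_1)\geq\kappa-\frac{(p+1)N+2N^2p}{r}\geq\mu-\frac{Nm+4N^2p}{r}>0.
\end{equation}

Consequently $\Tr h_0=r^Ny-\Tr h_1$ lies in the maximal ideal $\mathfrak m$ of $\mathcal O_{L'}$. On the other hand, $\Tr h_0=\sum(y')^a\Tr(g_a)^p$, where the sum runs over the indices occurring in $h_0$. Since $y'$ is a $p$-basis of $\mathcal O_{L'}/\mathfrak m$, each of these $\Tr(g_a)$ lies in $\mathfrak m$. Hence $\Tr h_0\in\mathfrak m^p$ and $u(\Tr h_0)>u(y)$. Therefore $u(y)=u(\Tr h_1)$, and \eqref{eq: h1} finishes the proof.
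\end{proof}

\subsection{Construction of an invariant projection}

\begin{proposition}\label{prop: projection}
Let $L\subsetneq\PP^n$ be a linear subspace with $f(L)=L$, and let $w=T^j\ord_L$ for some $j\geq0$. Suppose that $\lambda\geq\lambda(w)$, that $0\leq\eta<\lambda q^{-N^2}$, and that
$$ (T^aw)(I_L)\geq\lambda-\eta\qquad(0\leq a<N). $$
Then $F^*x_i\in\Bbbk[x'']$ for all $i>d$.
\end{proposition}

\begin{proof}
Let $K_b\subseteq K$ be the field generated by the forms $(F^a)^*x_i$ with $a\leq b$ and $i>d$. For some $b<N$, the field $K_{b+1}$ is algebraic over $K_b$. Let $E$ be the algebraic closure of $K_b$ in $K$. Then $K_1\subseteq E$, $F^*E\subseteq E$, and $E$ is algebraic over $F^*E$. Put $e:=N-\trdeg_\Bbbk E$.

For $v\in\mathcal V$ centered at $L$, let $\kappa_E(v)$ be the residue field of $v|_E$. Let $\tau(v)$ be the transcendence degree over $\kappa_E(v)$ of the residues of $x_1/x_0,\dots,x_d/x_0$. The map $F^*$ embeds the residue field of $Tv$ into that of $v$. Under this embedding, $\kappa_E(v)$ is algebraic over $F^*\kappa_E(Tv)$, and $\Bbbk(L)$ is algebraic over $F^*\Bbbk(L)$. Hence $\tau(Tv)=\tau(v)$, and so $\tau(w)=\tau(\ord_L)$.

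Assume that $G:=F^*x_i\notin\Bbbk[x'']$ for some $i>d$, so that $o:=\ord_L(G)<q$. The residue field of $\ord_L$ on $K$ is $\Bbbk(x',x''/x_n)$, of transcendence degree $N-1$. Its subfield $\kappa_E(\ord_L)$ contains $x''/x_n$ and has transcendence degree at most $N-e-1$. Thus $x'$ has transcendence degree at least $e$ over this subfield.

The residue of $G/x_n^{o}\in E$ is $x_0^{q-o}$ times a nonzero polynomial in $x'/x_0$ and $x''/x_n$. Hence $x_0$ is algebraic over $\kappa_E(\ord_L)(x'/x_0)$. It follows that $\tau(w)=\tau(\ord_L)\geq e$. After renumbering, the residues of $x_1/x_0,\dots,x_e/x_0$ are algebraically independent over $\kappa_E(w)$.

Choose a transcendence basis $G_1,\dots,G_{N-e}$ of $E$ among the forms generating $K_b$. By Perron's theorem \cite{Plo05}, any $N+1$ nonconstant polynomials in $N$ variables satisfy a nonzero relation whose weighted degree is at most the product of their degrees. We obtain a nontrivial homogeneous relation
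$$ \sum_\alpha P_\alpha(G_1,\dots,G_{N-e})\,x_0^{\alpha_0}\cdots x_e^{\alpha_e}=0 $$
of degree $D\leq q^{N^2}$. Each nonzero coefficient $P_\alpha$ is a form of degree $D-|\alpha|$ lying in $E$. By hypothesis,
$$ (\lambda-\eta)(D-|\alpha|)\leq w(P_\alpha)\leq\lambda(D-|\alpha|). $$
Since $\eta D<\lambda$, the least value $w(P_\alpha)$ occurs only when $|\alpha|$ is maximal. Divide by a coefficient of least value and pass to the residue field. We obtain a nonzero homogeneous relation among $x_0,\dots,x_e$ over $\kappa_E(w)$. This contradicts the choice of $x_1,\dots,x_e$.
\end{proof}

\subsection{The inductive step}

Put $B_*:=q^{2^NN^2}$. An integer $B\geq B_*$ is called \emph{admissible} if $p$ does not lie in the interval $(B,B^{20N^2}]$.

\begin{proposition}\label{prop: step}
Assume that Theorem~\ref{thm: dichotomy}\textup{(1)} fails. Let $B$ be admissible, let $s\geq B$ be an integer, and let $W\subsetneq\PP^n$ be a subvariety with
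$$ \lambda\bigl(T^{sB^{18N^3}}\ord_W\bigr)\geq B^{-1}. $$
Then there is a subvariety $Z\subsetneq\PP^n$ with $\dim Z>\dim W$ and $\lambda(T^s\ord_Z)\geq B^{-4}$.
\end{proposition}

\begin{proof}
Put $d:=\dim W$, $c:=n-d$, $v_j:=T^j\ord_W$ and $W_j:=f^j(W)$. Set
$$ \eta:=B^{-3},\qquad m:=B^4,\qquad\delta:=m^n, $$
and let $k$ be least with $r=q^k\geq B^{8N}$. Since $B\geq B_*$, we have
\begin{gather*}
B^8\delta^2\leq r<B^{8N+1},\qquad r^{N(N+2)}<B^{17N^3},\\
(Nr)^{N+1}\leq B^{20N^2},\qquad 2k+(N+1)2^N\leq B\leq s.
\end{gather*}

\smallskip
\noindent\textbf{Step 1.} The sequences $\lambda(v_j)$ and $S(v_j)$ are nonincreasing and lie in $[0,1]$. Hence there is an interval $[j_0,j_0+2s]\subseteq[0,sB^{18N^3}]$ on which both vary by less than $B^{-17N^3}$. Put $\lambda:=\lambda(v_{j_0})\geq B^{-1}$ and $t:=\lambda-\eta$.

Suppose that for some $j\in[j_0,j_0+s]$ the set $\Bs_t(v_j)$ has a component $Z$ with $\dim Z>d$. It is proper because $t<\lambda(v_j)$. Apply Lemma~\ref{lem: base}(i) to the forms $(F^s)^*h$ and use \eqref{eq: orbit bounds}. We get
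$$ \lambda(T^s\ord_Z)\geq\frac{\lambda(v_{j+s})-t}{N}\geq\frac{\eta}{2N}\geq B^{-4}, $$
as required.

We may therefore assume that $\dim\Bs_t(v_j)=d$ for all $j\in[j_0,j_0+s]$, and we seek a contradiction. For each such $j$, Lemma~\ref{lem: base}(ii) gives a regular sequence $G_1,\dots,G_c\in R_m$ with
\begin{equation}\label{eq: G}
v_j(G_i)\geq(\lambda-2\eta)m\geq1.
\end{equation}
The variety $W_j$ is a component of its zero locus. By B\'ezout's theorem, $\deg W_j$ and the length of $\mathcal O_{W_j}/(G_1,\dots,G_c)$ are at most $\delta$. In particular, $v_j(I_{W_j})\geq1/\delta$.

\smallskip
\noindent\textbf{Step 2.} We show that $W$ is linear and periodic. Let $j\in[j_0,j_0+s-k]$. Lemma~\ref{lem: close} applies to $v=v_j$ and $u=v_{j+k}$. For a form $g\in I_{W_j}$ of degree at most $\delta$, every $k$-th preimage $v'$ of $u$ satisfies
$$v'(g)\geq1/\delta-\delta/r>0.$$
These forms cut out $W_j$, so $v'$ is centered at $W_j$. Thus $f^{-k}(W_{j+k})=W_j$, and $W_{j+k}$ is linear by Lemma~\ref{lem: linear}.

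By Lemma~\ref{lem: count}, two of the $W_j$ with $j_0+k\leq j\leq j_0+k+2^N$ coincide, say $W_i=W_{i+\rho}$ with $1\leq\rho\leq2^N$. The union $C$ of $W_i,\dots,W_{i+\rho-1}$ is also the union of $W_{i+k},\dots,W_{i+k+\rho-1}$, so $f^{-k}(C)=C$. Some iterate of $f^k$ maps $W$ into $C$, and hence $W\subseteq C$. Therefore $W$ is linear and $f^\rho(W)=W$.

\smallskip
\noindent\textbf{Step 3.} Apply Proposition~\ref{prop: linear forms} to $v_j$ for $j\in[j_0+k,j_0+s-k]$, using \eqref{eq: G}. Admissibility gives $P\leq B$, so $(Nm+4N^2P)/r\leq\eta$. We conclude that
$$ v_j(I_{W_j})\geq\lambda-3\eta\qquad(j_0+2k\leq j\leq j_0+s). $$
Choose a multiple $j$ of $\rho$ such that $j$ and $j+N\rho$ lie in this range. Since $q^{\rho N^2}\leq B$, we have $3\eta<\lambda q^{-\rho N^2}$. Proposition~\ref{prop: projection}, applied to $f^\rho$, $L=W$ and $w=v_j$, shows that $f^\rho$ preserves a linear projection. This is the desired contradiction.
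\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm: dichotomy}]
If (1) holds, then $J_{\rho s}$ is divisible by the Jacobian of the induced map in the variables $x''$. Its order along $\{x''=0\}$ is thus at least $q^{\rho s}-1$ for all $s$, and (2) fails.

Assume that (1) fails. Let $B_1$ be the least admissible integer. For $1\leq i<n$, let $B_{i+1}$ be the least admissible integer that is at least $B_i^4$. A non-admissible value gets replaced by $p$, and all larger integers are admissible. Such a replacement occurs at most once, so
$$B_i\leq B_*^{20N^24^{i-1}}.$$
Put $s_{n+1}:=B_n$ and $s_i:=s_{i+1}B_i^{18N^3}$. Then
$$ \log_qs_1\leq2^NN^2\cdot20N^2\cdot7N^34^n=35N^78^N\leq2^{5N^2-1}. $$

If a point $x$ satisfied $\lambda(T^{s_1}\ord_x)\geq B_1^{-1}$, then $n$ applications of Proposition~\ref{prop: step} would produce a proper subvariety of dimension at least $n$. Hence $\lambda(T^j\ord_x)<B_1^{-1}$ for all $x$ and all $j\geq s_1$. By the chain rule,
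$$ \ord_x(J_s)=\sum_{j<s}q^j(T^j\ord_x)(J_1)\leq N(q-1)\sum_{j<s}q^j\lambda(T^j\ord_x)\leq Nq^{s_1}+\frac{Nq^s}{B_1}. $$
This is less than $q^s/2$ for $s\geq2s_1$, which proves (2). The same argument with an arbitrarily large admissible $B_1$ gives the last assertion.
\end{proof}

\section{Log Calabi--Yau structure for toric manifolds}

We use the following observation twice. Give the variables positive weights $w_i$, and let $\Phi$ be a polynomial self-map of affine space such that every monomial of $\Phi^*x_i$ has weight at least $Qw_i$. Let $\Phi^0$ consist of the terms of weight exactly $Qw_i$. Then $(\Phi^s)^0=(\Phi^0)^s$. If $\Phi^0$ is separable, then
\begin{equation}\label{eq: initial}
\text{the Jacobian of $(\Phi^0)^s$ is the lowest weight part of that of $\Phi^s$.}
\end{equation}

\subsection{Projective spaces}

\begin{theorem}\label{thm: Pn}
Some $s\leq q^{2^{5N^2}}$ is good for $F$.
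\end{theorem}

\begin{proof}
We use induction on $N$, the case $N=1$ being clear. In case (2) of Theorem~\ref{thm: dichotomy}, the result follows from \eqref{eq: izumi} and Lemma~\ref{lem: good}.

In case (1), write $\Phi:=F^\rho=(\Phi'(x',x''),\Phi''(x''))$. Give $x'$ weight $1$ and $x''$ weight $2$. Then $\Phi^0=(\Phi'(x',0),\Phi''(x''))$. The first factor is the restriction of $\Phi$ to $\{x''=0\}$, so it is finite. The second is also finite, because its zero locus is the image, under the projection to the $x''$-space, of the $(d+1)$-dimensional set $\Phi^{-1}\{x''=0\}$, which is a union of fibers.

By induction the two factors have good integers $s',s''\leq q^{\rho2^{5(N-1)^2}}$. By Lemmas~\ref{lem: good} and~\ref{lem: lc} and by \eqref{eq: initial}, $s:=\rho s's''$ is good for $F$. Finally,
$$\log_qs\leq2^N\bigl(1+2\cdot2^{5(N-1)^2}\bigr)\leq2^{5N^2}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}\label{subsec: toric}

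\begin{proof}
\noindent\textbf{Step 1.} The Cox ring of $X$ is a polynomial ring $\Bbbk[x_i:i\in I]$, with $\deg x_i=:D_i\in\Pic X$ \cite[Chapter~5]{CLS11}. Pullback of sections lifts $f$ to a map $F:\Aff^I\to\Aff^I$ with $\deg F^*x_i=f^*D_i$. This map is finite. Indeed, $f^*\Pic X$ has finite index in $\Pic X$, and a section of $f^*D$ satisfies its characteristic polynomial, whose coefficients are sections of multiples of $D$.

The automorphism $\sigma:=q^{-1}f^*$ of $\Pic(X)_{\mathbb R}$ preserves the polyhedral nef cone and fixes a point of its interior. A power of $\sigma$ fixes every extremal ray, and is then the identity because of the interior fixed point. Choose a $\sigma$-invariant Euclidean norm.

For a ray $\ell\subset\Pic(X)_{\mathbb R}$, let $\Aff_\ell\subseteq\Aff^I$ be the coordinate subspace corresponding to the variables with $D_i\in\ell$. By homogeneity, $F(\Aff_\ell)\subseteq\Aff_{\sigma^{-1}\ell}$. Since $F$ is finite and $\sigma$ has finite order, these two spaces have the same dimension.

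As $X$ is smooth, each $D_i$ belongs to a basis of $\Pic X$. So classes $D_i$ on the same ray are equal. The kernel $M$ of $\mathbb Q^I\to\Pic(X)_{\mathbb Q}$ has dimension $n$, and hence
\begin{equation}\label{eq: blocks}
\sum_{\Aff_\ell\neq0}(\dim\Aff_\ell-1)\leq n.
\end{equation}

\smallskip
\noindent\textbf{Step 2.} We show that $\sigma^\rho=1$ for $\rho:=(2n)!$. Choose a permutation $\pi$ of $I$ such that $D_{\pi(i)}$ lies on the ray of $\sigma D_i$. The map
$$e_i\longmapsto\frac{\|D_i\|}{\|D_{\pi(i)}\|}\,e_{\pi(i)}$$
is an automorphism of $\mathbb Q^I$ of finite order lifting $\sigma$. It preserves $M$. The order of a torsion element of $\mathrm{GL}_n(\mathbb Q)$ divides $(2n)!$, so its $\rho$-th power is trivial on $M$.

The coordinate functions on $M$ are the ray generators of the fan, and no two of them are positive multiples of each other. Therefore $\pi^\rho=1$ and $\sigma^\rho=1$. In particular,
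$$ K_X+\frac{R_{f^s}}{q^s-1}\sim_{\mathbb Q}0\qquad\text{whenever }\rho\mid s. $$

\smallskip
\noindent\textbf{Step 3.} Put $\Phi:=F^\rho$ and $Q:=q^\rho$, and give $x_i$ weight $\|D_i\|$. By the triangle inequality, a monomial of degree $QD_i$ has weight at least $Q\|D_i\|$. Equality holds exactly when all its variables have degree $D_i$. Thus $\Phi^0$ is the product of the restrictions $\Phi|_{\Aff_\ell}$, each a finite homogeneous self-map of degree $Q$.

By \eqref{eq: blocks}, at most $n$ of these factors have more than one variable, and each has at most $N$ variables. Theorem~\ref{thm: Pn} and Lemma~\ref{lem: good} provide a common good integer $s_0\leq Q^{n2^{5N^2}}$. By Lemma~\ref{lem: lc} and \eqref{eq: initial}, for every multiple $s'$ of $s_0$ the Jacobian of $\Phi^{s'}$ is $(Q^{s'}-1)^{-1}$-lc.

An open subset of $\Aff^I$ is a Zariski locally trivial torus bundle over $X$. On its fibers, $\Phi^{s'}$ is a translate of the \'etale isogeny $t\mapsto t^{Q^{s'}}$. There the Jacobian of $\Phi^{s'}$ therefore defines the pullback of $R_{f^{\rho s'}}$. Hence $s:=\rho s_0$ and all its multiples have the required property. Finally,
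$$ \log_qs\leq(2n)!\,\bigl(1+n2^{5N^2}\bigr)\leq2^{2n^2+n+5N^2}\leq2^{7N^2}. \qedhere$$
\end{proof}

\section{Further questions}

\subsection{Wild ramification and other varieties}

\begin{example}\label{ex: wild}
Let $p>0$ and $f(z)=z^p+z$ on $\PP^1$. This map is separable and $p$-polarized, and $R_{f^s}=2(p^s-1)\cdot\infty$. No normalized ramification pair is lc.
\end{example}

\begin{question}
Does Conjecture~\ref{conj} hold for every smooth projective variety when $p\nmid q$?
\end{question}

\subsection{Dependence on the degree}

\begin{example}\label{ex: weighted}
For $q\geq4$, consider the $q$-polarized endomorphism
$$ f[x:y:z]=[x^q:y^q-z:y^{2q}z^{q-2}] $$
of the complex weighted projective plane $\PP(1,1,q)$. It maps $\{y=0\}$ onto $\{z=0\}$ with ramification index $2q$, and it fixes $\{z=0\}$ with index $q-2$. The coefficient of $\{y=0\}$ in $R_{f^s}$ is thus $2q(q-2)^{s-1}-1$. This exceeds $q^s-1$ whenever $s\leq q/4$. So for singular toric surfaces, the iterate in Yoshikawa's theorem cannot be bounded independently of $q$.
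\end{example}

Our bound depends on $q$ because Lemma~\ref{lem: close} must control every preimage of a valuation, including those of small local degree. The relation used in Proposition~\ref{prop: projection} also has degree polynomial in $q$. The argument therefore does not answer the following extension of \cite[Question~6.3]{LM26a}.

\begin{question}
Can the integer $s$ in Theorem~\ref{thm: main} be bounded in terms of $n$ alone, for every $n$?
\end{question}

\end{document}
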